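# A short, computer-free proof of the projective normality of model wonderful varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi, Gandini and Maffei proved that multiplication of sections of globally generated line bundles is surjective on every model wonderful variety of simply connected type. Their proof needs a computer in types E and F. We give a shorter proof that can be checked by hand. The main new step deduces the exceptional cases from type A by restricting functions to a slice.

## 1. Introduction

Let $G$ be a simply connected semisimple complex group, and let $M$ be Luna's model wonderful variety of $G$ [Lu]. These are exactly the model wonderful varieties of simply connected type.

**Theorem 1** (Bravi–Gandini–Maffei [BGM]). *For all globally generated line bundles $\mathcal L,\mathcal L'$ on $M$, the multiplication map*
$$\Gamma(M,\mathcal L)\otimes\Gamma(M,\mathcal L')\to\Gamma(M,\mathcal L\otimes\mathcal L')$$
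*is surjective.*

**Previous work.** The analogous statement is due to Kannan [Ka] for wonderful group compactifications, and to Chirivì and Maffei [CM] for complete symmetric varieties. Zhou [Zh] recently gave a new construction of $M$, but the only proof of Theorem 1 that I know is the original one.

That proof lists all covering differences of a partial order on dominant weights, and then all "low fundamental triples". In type E the long derivation of the second list is omitted. The triples are then checked using the theorem of [CM], explicit generic stabilizers and, for fourteen triples in types E and F, a computer.

**What is new.** The proof below uses no computer, no description of the stabilizers, no result on symmetric varieties and no list of covering differences. It has three parts.

1. One short induction reduces the theorem to what we call tight elements (§3).
2. The tight elements are found directly (§4). Types D and E share one argument, and in types $\mathsf E_6,\mathsf E_8$ no enumeration is needed.
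3. Types A and D follow from exterior algebra (§5), and all exceptional cases are deduced from type A (§6).

The proof still distinguishes Dynkin types. The strategy of reducing to two fundamental weights and full support comes from [CM] and [BGM]. The arguments of §4.1, some linear identities in type E, and the final contraction in type D are adapted from [BGM]. The PRV theorem was used for a problem of this kind in [Ka].

**Notation.** We number Dynkin diagrams as in Bourbaki. The simple roots are $\alpha_i$, the fundamental weights are $\omega_i$, and $\lambda=\sum\lambda_i\omega_i$. For an edge $ij$ put $\sigma_{ij}=\alpha_i+\alpha_j$. The set $\Sigma$ of these elements is linearly independent. We write $\nu\le\lambda$ if $\lambda-\nu\in\mathbb N\Sigma$. A product of subspaces of an algebra means the span of the products of their elements.

Apart from textbook facts, we use three results.

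**(I) Sections on $M$** ([Lu]; [Br, §2]). The spherical roots of $M$ are the elements of $\Sigma$. Restriction to the closed orbit identifies $\operatorname{Pic}M$ with the weight lattice, and $\mathcal L_\lambda$ is globally generated if and only if $\lambda$ is dominant. If $s_\sigma\in\Gamma(M,\mathcal L_\sigma)^G$ are the equations of the boundary divisors, then
$$\Gamma(M,\mathcal L_\lambda)=\bigoplus_{\nu\le\lambda,\ \nu\text{ dominant}}s^{\lambda-\nu}V_\nu ,$$
where $V_\nu\subset\Gamma(M,\mathcal L_\nu)$ is irreducible of highest weight $\nu$.

**(II) Local structure theorem** ([BLV]; [Kn, §2]). Let $X$ be an affine $G$-variety. Let $f\in\mathbb C[X]$ be a highest weight vector whose line has stabilizer $P=LU_P$. Let $Y\subset X_f$ be defined by the ideal generated by $\mathfrak u_P^-f$, where $\mathfrak u_P^-$ is the opposite nilradical. Then $Y$ is $L$-stable and $U_P\times Y\to X_f$ is an isomorphism.

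**(III) PRV theorem** ([Ku], [Ma]). If $\lambda,\mu,\nu$ are dominant and $\nu$ is the sum of Weyl conjugates of $\lambda$ and $\mu$, then $V_\nu$ occurs in $V_\lambda\otimes V_\mu$.

We use (III) only to produce a highest weight vector in a tensor product of two fundamental representations. The real task is to show that multiplication does not kill it.

## 2. Model algebras

Let $A=\bigoplus_{\lambda\text{ dominant}}V_\lambda$ be a commutative $G$-algebra containing each irreducible module once. Put $A_\lambda=\bigoplus_{\nu\le\lambda}V_\nu$. We call $A$ a *model algebra* if:

- **(M1)** $V_{\lambda+\mu}\subset V_\lambda V_\mu\subset A_{\lambda+\mu}$ for all dominant $\lambda,\mu$;
- **(M2)** $V_{\omega_i+\omega_j-\sigma_{ij}}\subset V_{\omega_i}V_{\omega_j}$ for every simple (that is, not multiple) edge $ij$.

Let $f_i\in V_{\omega_i}$ be a highest weight vector. By (M1), the highest weight vectors of $A$ span the polynomial ring in the $f_i$. Hence $A$ is a domain [Ti, Appendix D], generated by the $V_{\omega_i}$.

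**Theorem 2.** *In a model algebra, $A_\lambda A_\mu=A_{\lambda+\mu}$ for all dominant $\lambda,\mu$.*

### Passing to a subdiagram

Let $J$ be a set of vertices and $K$ its complement. Let $P=LU_P$ be the standard parabolic subgroup whose Levi subgroup has diagram $J$, and let $\Sigma_J\subset\Sigma$ correspond to the edges of $J$. Put $W_\lambda=V_\lambda^{U_P}$ and $f=\prod_{k\in K}f_k$. Then
$$A^J:=A^{U_P}[1/f]=\bigoplus_{\kappa\ L\text{-dominant}}W_\kappa ,\qquad W_{\kappa+\omega_k}=f_kW_\kappa\quad(k\in K),$$
where $W_\kappa$ is the irreducible $L$-module of highest weight $\kappa$.

Suppose $\lambda+\mu-\nu$ lies in the root lattice of $L$. Then $V_\lambda\otimes V_\mu$ and $W_\lambda\otimes W_\mu$ have the same highest weight vectors of weight $\nu$, so
$$V_\nu\subset V_\lambda V_\mu\iff W_\nu\subset W_\lambda W_\mu. \tag{1}$$
Consequently each of (M1), (M2) passes to the $[L,L]$-algebra obtained from $A^J$ by setting $f_k=1$ for $k\in K$. This quotient only identifies $W_\kappa$ with $W_{\kappa+\omega_k}$. Results on products in model algebras for $[L,L]$ therefore apply to $A^J$.

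### Theorem 2 implies Theorem 1

Let $A$ be the quotient of $\bigoplus_\lambda\Gamma(M,\mathcal L_\lambda)$, summed over all weights, by the relations $s_\sigma=1$. By (I), $A=\bigoplus V_\nu$ satisfies (M1), and $\Gamma(M,\mathcal L_\lambda)$ maps isomorphically onto $A_\lambda$. It remains to check (M2).

Suppose it fails for $\sigma=\sigma_{ij}$. The $\mathrm{SL}_3$-algebra attached to $J=\{i,j\}$ is then a quotient of $\mathbb C[x_1,x_2,x_3,y_1,y_2,y_3]/(\sum x_ay_a)$. In that ring every product of irreducible submodules is irreducible. By (1), $V_\nu\not\subset V_\lambda V_\mu$ whenever $\lambda+\mu-\nu$ is a positive multiple of $\sigma$.

Now take $\lambda=\omega_i+\omega_j$. The linear system $V_\lambda$ has no base point on the unique closed orbit, hence none on $M$. By Serre's finiteness theorem, $A_{(n+1)\lambda}=V_\lambda A_{n\lambda}$ for large $n$. So for $\nu=(n+1)(\lambda-\sigma)$ there is a dominant $\mu\le n\lambda$ with $V_\nu\subset V_\lambda V_\mu$. Necessarily $\mu=n\lambda-m\sigma$, and dominance gives $m\le n$. Thus $\lambda+\mu-\nu=(n+1-m)\sigma$, a contradiction. ∎

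## 3. Reduction to tight elements

For $0\ne\gamma\in\mathbb N\Sigma$, put $\gamma^+=\sum\max(\gamma_i,0)\,\omega_i$ and $\gamma^-=\gamma^+-\gamma$. We picture $\gamma^+$ as $\max(\gamma_i,0)$ *tokens* on each vertex $i$. There is at least one token, since $(\gamma,\gamma)>0$. All tokens lie in the *support* of $\gamma$, the set of simple roots occurring in it.

A *move* of $\gamma$ is an element $\delta$ with $0<\delta\le\gamma$ whose tokens are among those of $\gamma$, meaning that $\gamma^+-\delta^+$ is dominant. We call $\gamma$ *tight* if $\delta^+=\gamma^+$ for every move $\delta$.

**Proposition 3.** *If $\gamma$ is tight and has at least two tokens, then $\gamma^+=\omega_i+\omega_j$ for some $i,j$, and $V_{\gamma^-}\subset V_{\omega_i}V_{\omega_j}$ in every model algebra.*

*Proof of Theorem 2 from Proposition 3.* Put $\Pi_\lambda=\prod_i(A_{\omega_i})^{\lambda_i}$. Then $V_\lambda\subset\Pi_\lambda\subset A_\lambda$ and $\Pi_\lambda\Pi_\mu=\Pi_{\lambda+\mu}$. It suffices to prove $\Pi_\lambda=A_\lambda$. We use induction on $\langle\lambda,\rho^\vee\rangle$, and may assume that $\lambda$ is neither zero nor fundamental.

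Let $\nu<\lambda$ be dominant and put $\gamma=\lambda-\nu$. Suppose $\gamma$ has a move $\delta$ with $\delta^+\ne\lambda$. Then $\kappa=\lambda-\delta^+$ is dominant and nonzero. Induction applies to $\delta^+$ and to $\lambda-\delta=\delta^-+\kappa$, so
$$V_\nu\subset A_{\lambda-\delta}=\Pi_{\delta^-}\Pi_\kappa\subset A_{\delta^+}\Pi_\kappa=\Pi_{\delta^+}\Pi_\kappa=\Pi_\lambda .$$
Otherwise, since $\gamma$ is itself a move, $\gamma$ is tight with $\gamma^+=\lambda$ and $\gamma^-=\nu$. Proposition 3 then gives $V_\nu\subset\Pi_\lambda$. ∎

The part of $\gamma$ on a connected component of its support is a move. So a tight element has connected support. By (1), it suffices to prove Proposition 3 when the diagram is connected, of rank $r$, and $\gamma$ has full support.

## 4. The tight elements

In types D and E, call a vertex *black* or *white* according as its distance from the branch vertex is even or odd.

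**Lemma 4.** *Let $\gamma$ be tight, with full support and at least two tokens. Then $\gamma=\omega_i+\omega_j-\nu$ with $\nu=\gamma^-$, and one of the following holds.*

- **(A)** *Type $\mathsf A_r$: $\nu=0$, $i+j=r+1$, and $i,j$ are not both odd.*
- **(D)** *Type $\mathsf D_r$: $r,i,j$ are odd, $i,j\le r-2$, $i+j\le r+1$, and $\nu=\varepsilon_1+\dots+\varepsilon_{i+j-2}$.*
- **(E)** *Type $\mathsf E_6$ or $\mathsf E_8$: every black token is at $1$ or $r$, and the black coordinates of $\nu$ vanish.*
- **(E′)** *Type $\mathsf E_7$: $\gamma=2\omega_6-\omega_2-\omega_7$.*
- **(H)** *$\gamma=\omega_1+\omega_6-\omega_3$ in type $\mathsf E_7$, or $\gamma=\omega_4+\omega_1-\omega_3$ in type $\mathsf F_4$.*

For the proof, write
$$\gamma=\sum a_e\sigma_e=\sum n_i\alpha_i=\sum c_i\omega_i .$$
Thus $n_i>0$ is the sum of the multiplicities $a_e$ of the edges at $i$. An edge $e$ is *present* if $a_e>0$. By tightness, no move has just one token.

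### 4.1. Diagrams with a multiple edge

Let $a_m$ be the multiplicity of $\sigma_m=\alpha_m+\alpha_{m+1}$, and put $a_m=0$ for $m\le0$. Note that $a_1,a_{r-1}>0$. In types B and C we have $\gamma=\sum(a_m-a_{m-2})\varepsilon_m$, where we set $a_r=0$ in type B and $a_r=a_{r-1}$ in type C.

*Type $\mathsf B_r$.* For $m\equiv r-1\pmod 2$, the element $\delta_m=\sigma_m+\sigma_{m+2}+\dots+\sigma_{r-1}=\varepsilon_m$ has one token, at $m$. Take $k$ minimal with $\delta_k\le\gamma$. Then $a_{k-2}=0$, so $c_k+c_{k+2}+\dots+c_{r-1}=a_{r-1}+a_{k-1}>0$. Hence some $\delta_m$ is a move, which is impossible.

*Type $\mathsf C_r$.* For $2\le m\le r$, the element $\delta_m=\sigma_{m-1}+\sigma_m+\dots+\sigma_{r-1}=\varepsilon_{m-1}+\varepsilon_m$ has one token, at $m$. For $k$ minimal with $\delta_k\le\gamma$ we get $c_k+\dots+c_r=a_k>0$, and the same contradiction.

*Type $\mathsf G_2$.* Here $\sigma_1=\omega_2-\omega_1$ is a move, which is impossible.

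*Type $\mathsf F_4$.* We have
$$(c_1,c_2,c_3,c_4)=(a_1-a_2,\ a_1+a_2-a_3,\ a_3-2a_1,\ a_3-a_2).$$
Suppose $a_2>0$. If $c_2>0$, then $\sigma_2=\omega_2-\omega_1-\omega_4$ is a move. Otherwise $a_3\ge a_1+a_2$, and $\sigma_1+\sigma_2+2\sigma_3=\omega_4$ is a move. So $a_2=0$. Then $\sigma_1+\sigma_3=\omega_1+\omega_4-\omega_3$ is a move, and tightness forces $a_1=a_3=1$. This is case (H).

### 4.2. Formulas for simply laced diagrams

Let $\alpha_{[i,j]}$ be the sum of the simple roots on the path $[i,j]$ from $i$ to $j$. For $i\ne j$, its coordinates are $1$ at $i$ and $j$, $-1$ at the neighbours of the path, and $0$ elsewhere. If the path has an even number of vertices, $\alpha_{[i,j]}$ is the sum of its alternate edges.

In types D and E, let $d(\lambda)$ be the sum of the black coordinates $\lambda_i$. An edge $e$ with white end $k$ has $d(\sigma_e)=2-\operatorname{valency}(k)$. Hence
$$d\Big(\sum m_k\alpha_k\Big)=\sum_{k\text{ a white leaf}}m_k\qquad\text{whenever }\sum m_k\alpha_k\in\mathbb Z\Sigma. \tag{2}$$
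In particular $d(\gamma)>0$, so $\gamma$ has a black token.

In type E the black vertices are $1,4,6,8$. Let $p,q,z,s,t,u,v$ be the multiplicities of the edges $13,34,24,45,56,67,78$, taken to be zero if the edge does not exist. Ignoring $c_i$ for $i>r$, we have
$$\begin{aligned}
c_1&=p-q, & c_2&=z-q-s,\\
c_3&=p+q-z-s, & c_4&=q+z+s-p-t,\\
c_5&=s+t-q-z-u,\qquad & c_6&=t+u-s-v,\\
c_7&=u+v-t, & c_8&=v-u.
\end{aligned} \tag{3}$$
Edges at leaves are present, so $p,z>0$. We will use the following observation twice.

(∗) *In type E, if there is no white token, then $s,t>0$ and $t\ge u+v$. If moreover $q=0$, then $r=7$, $t=u$ and $s=z$.*

Indeed, $c_2+c_3=p-2s\le0$ gives $s>0$. The claims on $t$ follow from $c_7\le0$ if $r\ge7$, and from $t=n_6$ if $r=6$. If $q=0$, then $0\ge c_2+c_5=t-u\ge v$. This forces $v=0$, $u=t>0$ and $c_2=0$.

### 4.3. There are exactly two tokens

Suppose there are at least three. We contradict tightness by finding a move with at most two.

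A *plateau* is a path $[i,j]$, avoiding the branch vertex, on which $n$ has a constant value $m$ and at whose neighbours $n$ is smaller. Its ends carry tokens, and two tokens if $i=j$.

Suppose there is a plateau, with $\ell$ vertices. Let $b_0,\dots,b_\ell$ be the multiplicities of the consecutive edges meeting it, with value zero for a nonexistent edge. Then $b_{h-1}+b_h=m$ and $b_0,b_\ell<m$. So $b_h$ depends only on the parity of $h$, and $b_1,b_{\ell-1}>0$.

- If $\ell$ is even, $\alpha_{[i,j]}$ is a move.
- If $\ell$ is odd, all $\ell+1$ edges are present. Their sum is a move with tokens $i,j$.

In type A a plateau always exists. So we may assume that the type is D or E and that there is no plateau. Then $n$ decreases weakly along each arm, starting from the branch vertex.

Number the vertices of an arm $0,1,2,\dots$ from the branch vertex. Let $b_l$ be the multiplicity of its $l$-th edge, which joins $l-1$ and $l$. For $l\ge1$,
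$$b_l-b_{l+2}=n_l-n_{l+1}\ge\max(c_l,0).$$
For a token $i$ at position $l$, let $\beta_i$ be the sum of the edges numbered $l,l-2,\dots$ on its arm, with $\beta_i=0$ if $l=0$. The inequality shows that the sum of the $\beta_i$ over all tokens is $\le\gamma$.

If $i$ is a black token and $j$ a white one, then $\alpha_{[i,j]}\le\beta_i+\beta_j$ is a move. So all tokens are black.

Suppose two tokens $i,j$ lie on one arm, branch vertex included. Suppose also that the edges from the branch vertex to the first vertices $k,k'$ of the other two arms are present. The sum of $\beta_i$, $\beta_j$ and these two edges is $\alpha_{[i,k]}+\alpha_{[j,k']}$. Its coordinates at $k$ and $k'$ vanish, so it is a move with tokens $i,j$.

This settles type D. In type E, by (∗), it applies if two tokens lie in $\{1,4\}$. Otherwise two tokens lie in $\{6,8\}$, and it applies unless $q=0$. In that last case $r=7$ and $c_1=p>0$, and the sum $\omega_1+\omega_6-\omega_3$ of the five present edges is a move.

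### 4.4. The position of the two tokens

We now have $\gamma=\omega_i+\omega_j-\nu$. In types D and E this gives $d(\gamma)\le2$.

*Type A.* Represent $\omega_m$ by $\varepsilon_1+\dots+\varepsilon_m\in\mathbb Z^{r+1}$. The sequence $\omega_i+\omega_j-\gamma$ is weakly decreasing. Its first entry is $2-n_1\le1$ and its last is $n_r\ge1$. So all entries equal $1$, which gives $\nu=0$ and $i+j=r+1$. The alternating sum of the entries vanishes on $\Sigma$, so $i,j$ are not both odd.

*Type D.* If $r$ is even there are three white leaves, contradicting (2). So $r$ is odd. By (2), both tokens are black and $n_{r-1}=n_r=1$. In $\varepsilon$-coordinates, $\nu$ therefore has last entry $0$, sum $i+j-2$, and first entry $2-n_1\le1$. This is case (D).

*Type E.* The sum $\delta_4$ of the five edges of $\mathsf E_6$ has one token, at $4$. In $\mathsf E_8$, the element $\delta_6=\sigma_{56}+\sum_e\sigma_e=\omega_6-\omega_2$ has one token, at $6$. Neither can be a move.

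First suppose there is a white token. Then $d(\gamma)\le1$. By (2), $r\ne7$, $z=1$, and all black coordinates of $\gamma$ vanish except at the black token.

- If the black token is at $4$, then (3) gives $q=p$ and $s=t$. Since $s+t=n_5>0$, $\delta_4$ is a move.
- If it is at $6$ and $r=8$, then $q=p$, $u=v$ and $t=s+1$. Here $s>0$, for otherwise $c_3=2p-1$ and $c_7=2u-1$ would give two more tokens. So $\delta_6$ is a move.

Both are impossible, so we are in case (E).

Now suppose both tokens are black, so that (∗) applies. If $q>0$, then $\delta_4\le\gamma$, so there is no token at $4$.

Let $r=7$. By (2), $z=u=1$ and no black coordinate of $\gamma$ is negative.

- If $q=0$, then $s=t=1$. Hence $c_6=1$ and $p=c_1=1$. This is case (H).
- If $q>0$, then $c_1+c_6=2$, and (3) gives $0\ge2c_3+c_5=3q+c_1-3$. So $q=1$ and $c_1=c_3=c_5=0$. Hence $p=s=1$ and $t=2$. This is case (E′).

Finally let $r=6$ or $8$. Then $q>0$ and $z=d(\gamma)\le2$. If $r=8$, there is no token at $6$:

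- If $u>0$, then $t\ge u+v\ge2$, so $\delta_6\le\gamma$.
- If $u=0$, then $c_2,\dots,c_5$ are nonpositive with sum $-u=0$, so they vanish. Then $q+s=z\le2$ and $p=2s$, so $c_1=1$. Also $c_8=v>0$, so the tokens are at $1$ and $8$.

Thus for $r=6,8$ both tokens lie in $\{1,r\}$. Using $c_3+c_5=p+t-u-2z\le0$, we get
$$2=\max(c_1,0)+\max(c_r,0)\le(p-1)+(t-u)\le2z-1 .$$
Hence $d(\gamma)=z=2$ and $d(\nu)=0$. This is case (E), and Lemma 4 is proved. ∎

It remains to show that $V_\nu\subset V_{\omega_i}V_{\omega_j}$ in each case of Lemma 4.

## 5. Cases (A) and (D)

Choose a point of $\operatorname{Spec}A$ at which no $f_i$ vanishes. Evaluation at this point gives nonzero vectors $h_\lambda\in V_\lambda^*$. Let $\phi:V_\lambda^*\otimes V_\mu^*\to V_\nu^*$ be a $G$-map. Its transpose followed by multiplication is a scalar on $V_\nu$. This gives the usual criterion:

(†) *$\phi(h_\lambda\otimes h_\mu)$ is a multiple of $h_\nu$. It is nonzero for some $\phi$ if and only if $V_\nu\subset V_\lambda V_\mu$.*

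Put $E=V_{\omega_1}^*$ and $\varpi_m=\varepsilon_1+\dots+\varepsilon_m$. Identify $V_{\varpi_m}^*$ with $\Lambda^mE$, for $m\le r+1$ in type A and $m\le r-1$ in type D. Set
$$e=h_{\omega_1},\qquad \eta=h_{\omega_2},\qquad g_{2k}=\eta^{\wedge k},\qquad g_{2k+1}=e\wedge\eta^{\wedge k}.$$
By (†), $g_m$ is a multiple of $h_{\varpi_m}$. Let $F\subset E$ be the smallest subspace with $e\in F$ and $\eta\in\Lambda^2F$.

**Lemma 5.** *In type $\mathsf A_r$, if $i+j=r+1$ and $i,j$ are not both odd, then $V_0\subset V_{\omega_i}V_{\omega_j}$.*

*Proof.* Let $m=\dim F\ge2$. The bivector $\eta$ has rank $2\lfloor m/2\rfloor$, and $e$ lies outside its support if $m$ is odd. Hence $g_{m-1}\in\Lambda^{m-1}F$ and $g_m\in\Lambda^mF$ are nonzero. They are decomposable and represent nested subspaces, so they are highest weight vectors for a common Borel subgroup.

If $m\le r$, then $h_{\omega_{m-1}}\otimes h_{\omega_m}$ lies in the Cartan component, contradicting (M2) and (†). So $m=r+1$, and $g_i\wedge g_j=g_{r+1}\ne0$. Apply (†). ∎

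This settles case (A). By §3, **Theorem 2 now holds whenever all components of the diagram have type A.**

*Case (D).* For $3\le m\le r-1$, apply Lemma 5 and (1) to the subdiagram $\{1,\dots,m-1\}$. This gives $V_{\varpi_m}\subset V_{\omega_2}V_{\omega_{m-2}}$. The multiplicity in the tensor product is one, as it is for the Levi subgroup, so the relevant $G$-map is the wedge product. By induction and (†), $g_m\ne0$ for all $m\le r-1$.

View $\eta$ as a skew endomorphism of the quadratic space $E$. Since $r$ is odd, the sum of the even-numbered $\varepsilon$-coordinates vanishes on $\Sigma$. It also vanishes on $\omega_1$, but not on $\omega_2$. So (M1) and (†) force
$$\eta(e)=0\ \text{ in } V_{\omega_1}^*,\qquad \eta\circ\eta=0\ \text{ in } S^2E=V_{2\omega_1}^*\oplus V_0^*.$$
Thus the image of $\eta$ is isotropic and orthogonal to $e$.

Suppose $(e,e)=0$. Then $F$ is isotropic, so some semisimple element of $\mathfrak{so}(E)$ acts by $1$ on $F$ and has all its eigenvalues in $\{0,\pm1\}$. It acts by $2r-4$ on $g_{r-2}\otimes g_{r-2}$, while its eigenvalues on $V_{2\omega_{r-3}}^*$ are at most $2r-6$. But Lemma 5 for the subdiagram $\{r-1,r-2,r\}$ gives $V_{2\omega_{r-3}}\subset V_{\omega_{r-2}}^2$, contradicting (†). Hence $(e,e)\ne0$.

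Now contract one pair of indices. The resulting $G$-map $\Lambda^iE\otimes\Lambda^jE\to\Lambda^{i+j-2}E$ sends $g_i\otimes g_j$ to $(e,e)\,g_{i+j-2}\ne0$. By (†), case (D) follows. ∎

## 6. The exceptional cases

### 6.1. Restriction to the slice

Take $J,K,P,L,f$ as in §2. The *depth* of $\sum m_i\alpha_i$ is $\sum_{k\in K}m_k$. Depth defines a grading $\mathfrak g=\bigoplus\mathfrak g_a$. Let $V_\lambda[a]$ be the sum of the weight spaces of $V_\lambda$ with weights $\lambda-\delta$, where $\delta$ has depth $a$. It is an $L$-module. Since $\mathfrak g_1$ generates the Lie algebra of $U_P$, the vectors killed by $\mathfrak g_1$ are exactly those in $V_\lambda[0]=W_\lambda$.

By (II), $A[1/f]$ is the direct sum of $A^J$ and the ideal generated by $\mathfrak u_P^-f$. Projection gives an $L$-equivariant algebra homomorphism
$$\operatorname{res}:A\to A^J$$
which is the identity on $A^{U_P}$.

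**Lemma 6.**

(a) *$\operatorname{res}V_\lambda[a]$ is a sum of modules $W_\kappa$ with $\lambda-\kappa\in\mathbb Z\Sigma$ of depth $a$.*

(b) *Let $[i,k]$ be a path of simple edges, with an even number of vertices, meeting $K$ exactly in $k$. Then $W_{\omega_i-\alpha_{[i,k]}}\subset\operatorname{res}V_{\omega_i}[1]$.*

(c) *Let $y\in V_\lambda\otimes V_\mu$ be a nonzero highest weight vector of weight $\nu$, where $\lambda+\mu-\nu$ has depth $n$. Then its component $y_{a,b}\in V_\lambda[a]\otimes V_\mu[b]$ is a nonzero $L$-highest weight vector for all $a,b\ge0$ with $a+b=n$.*

*Proof.* (a) By (M1), giving $V_\lambda$ the degree $\lambda\bmod\mathbb Z\Sigma$ makes $A$ a graded algebra. Both summands of $A[1/f]$ are homogeneous, so $\operatorname{res}$ preserves degrees.

(b) Put $\kappa=\omega_i+\omega_k-\alpha_{[i,k]}$. By Lemma 5 and (1), $V_\kappa\subset V_{\omega_i}V_{\omega_k}$. Since $\alpha_{[i,k]}$ has depth one,
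$$W_\kappa\subset(\operatorname{res}V_{\omega_i}[1])\,f_k+W_{\omega_i}\operatorname{res}V_{\omega_k}[1].$$
A root vector $\xi\in\mathfrak g_{-1}$ with $\xi f_k\neq0$ kills the other factors of $f$, so $\xi f_k=(f_k/f)\,\xi f$. Hence $\operatorname{res}V_{\omega_k}[1]=0$. Now divide by $f_k$.

(c) For $\xi\in\mathfrak g_1$ we have
$$(\xi\otimes1)\,y_{a+1,b}+(1\otimes\xi)\,y_{a,b+1}=0 .$$
No nonzero vector of positive depth in $V_\lambda$ or $V_\mu$ is killed by all of $\mathfrak g_1$. So $y_{a+1,b}=0$ if and only if $y_{a,b+1}=0$, and therefore no component vanishes. Each is an $L$-highest weight vector because $L$ preserves depth. ∎

### 6.2. The input from type A

Write $\gamma=\lambda+\mu-\nu$ with $\lambda=\omega_i$ and $\mu=\omega_j$. In each case we choose a set $K$ and weights $\lambda',\mu'$.

In case (E) take $K=\{2\}$. Put $\omega_m'=\omega_m$ for white $m$, and
$$\omega_1'=\omega_1-\alpha_{[1,2]}=\omega_5-\omega_2,\qquad \omega_r'=\omega_r-\alpha_{[r,2]}=\omega_3-\omega_2 .$$
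Set $\lambda'=\omega_i'$ and $\mu'=\omega_j'$. In the other cases use this table.

| Case | $\lambda,\ \mu$ | $K$ | $\lambda'$ | $\mu'$ | $\lambda'+\mu'-\nu$ |
|---|---|---|---|---|---|
| (E′) | $\omega_6,\ \omega_6$ | $\{2,7\}$ | $\omega_3+\omega_7-\omega_2$ | $\omega_5-\omega_7$ | $\sigma_{13}+\sigma_{34}+\sigma_{45}+\sigma_{56}$ |
| (H), $\mathsf E_7$ | $\omega_1,\ \omega_6$ | $\{3\}$ | $\omega_4-\omega_3$ | $\omega_6$ | $\sigma_{24}+\sigma_{45}+\sigma_{56}+\sigma_{67}$ |
| (H), $\mathsf F_4$ | $\omega_4,\ \omega_1$ | $\{3\}$ | $\omega_2-\omega_3$ | $\omega_1$ | $\sigma_{12}$ |

In all cases a weight $\omega_m$ is either left unchanged or *lowered* to its Weyl conjugate $\omega_m-\alpha_{[m,k]}$, for a path as in Lemma 6(b). All components of $J$ have type A. The modules $W_{\lambda'}$ and $W_{\mu'}$ are exterior powers, possibly trivial, of the standard module of one simple factor of $L$.

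We have $\lambda'+\mu'-\nu\in\mathbb N\Sigma_J$ in case (E) as well. Indeed, this element of $\mathbb Z\Sigma$ has zero black coordinates. By (2) and (3), its edge coefficients satisfy $z=0$, $p=q$, $t=s$ and $v=u$. Its coefficients $q,s,u$ are those of $\gamma$, because the subtracted roots involve only the edges $13,24,56,78$. So all its coefficients are nonnegative.

Exterior powers are minuscule, so no $L$-dominant weight lies strictly below $\lambda'$ or $\mu'$ for the order given by $\Sigma_J$. Theorem 2 in type A therefore gives $W_\nu\subset W_{\lambda'}W_{\mu'}$. A tensor product of two exterior powers is multiplicity-free. Hence:

(‡) *Multiplication in $A^J$ does not kill any nonzero highest weight vector of weight $\nu$ in $W_{\lambda'}\otimes W_{\mu'}$.*

Moreover, $\nu$ is a weight of $W_{\lambda'}\otimes W_{\mu'}$, so it is a sum of Weyl conjugates of $\lambda$ and $\mu$. By (III), there is a nonzero highest weight vector $y\in V_\lambda\otimes V_\mu$ of weight $\nu$.

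Next we describe $V_{\omega_m}[1]$ when $\omega_m$ is lowered. We have $\mathfrak g_{-1}=\bigoplus_{k\in K}N_k$, where $N_k$ is $L$-irreducible of highest weight $-\alpha_k$. The module $V_{\omega_m}$ is the quotient of the parabolic Verma module of $W_{\omega_m}$ by the relations $\mathfrak g_{-\alpha_k}f_m=0$ for $k\in K$. Thus
$$V_{\omega_m}[1]\cong\bigoplus_{k\in K}\ (N_k\otimes W_{\omega_m})/(\text{Cartan component}). \tag{4}$$
In each case $m$ is an end vertex of its component of $J$. For that simple factor of $L$, the module $W_{\omega_m}$ is the standard module or its dual. The module $N_k$ is a nontrivial exterior power, tensored in case (H) with an irreducible module for the other factor. By Pieri's rule, each summand of (4) is irreducible. Lemma 6(b) now shows that
$$\operatorname{res}:V_{\omega_m}[1]\xrightarrow{\ \sim\ }\bigoplus_{k\in K}W_{\omega_m-\alpha_{[m,k]}} . \tag{5}$$

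### 6.3. End of the proof

Let $\theta:V_\lambda\otimes V_\mu\to A^J$ be multiplication followed by $\operatorname{res}$. It equals $\operatorname{res}\otimes\operatorname{res}$ followed by multiplication. It suffices to show that $\theta(y)\ne0$ for some choice of $y$.

**Cases (E) and (E′).** Here $K$ is the set of white leaves, so by (2) depth equals $d$ on $\mathbb Z\Sigma$. All black vertices lie in $J$, so $d(\kappa)\ge0$ for every $L$-dominant $\kappa$. Lemma 6(a) gives $\operatorname{res}V_\lambda[a]=0$ for $a>d(\lambda)$, and likewise for $\mu$. Since $d(\nu)=0$, the depth of $\gamma$ is $d(\lambda)+d(\mu)$. So only one component of $y$ can contribute:
$$\theta(y)=\theta\big(y_{d(\lambda),\,d(\mu)}\big).$$

In case (E), Lemma 6(c) and (5) identify this component with a nonzero highest weight vector in $W_{\lambda'}\otimes W_{\mu'}$. By (‡), $\theta(y)\ne0$.

In case (E′) we have $V_{\omega_6}[1]\cong W_{\lambda'}\oplus W_{\mu'}$. Since $n_2=n_7=1$,
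$$0\neq y_{1,1}\in (W_{\lambda'}\otimes W_{\mu'})\oplus(W_{\mu'}\otimes W_{\lambda'}).$$
If $y$ is a symmetric tensor, the two parts are nonzero and have the same product, so $\theta(y)\ne0$ by (‡).

To see that $y$ can be chosen symmetric, put $V=V_{\omega_6}$ and grade by the vertex $2$ alone. The derived Levi subgroup is $\mathrm{SL}_7$. Let $\Lambda^1$ be its module of highest weight $\omega_7$, and $\Lambda^m$ the exterior powers of $\Lambda^1$. Then $V[0]=\Lambda^2$ and $\mathfrak g_1^*\cong\mathfrak g_{-1}=\Lambda^4$. By (4) and Pieri's rule, $V[1]\cong\Lambda^5\otimes\Lambda^1$. The action of $\mathfrak g_1$ on the depth-one part of $S^2V$ is thus a map
$$\Lambda^2\otimes\Lambda^5\otimes\Lambda^1\longrightarrow\Lambda^4\otimes S^2(\Lambda^2).$$
The module $\Lambda^1$ occurs twice on the left. It occurs once on the right, since $S^2(\Lambda^2)$ has shapes $(1^4)$ and $(2,2)$. So the kernel contains $\Lambda^1$. Its highest weight vector is a $G$-highest weight vector of $S^2V$. Its weight is determined by its depth and its restriction to $\mathrm{SL}_7$, so it equals $\nu=\omega_2+\omega_7$.

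**Case (H).** Here $\gamma$ has depth one, so $y=y_{1,0}+y_{0,1}$. By Lemma 6(c), (5) and (‡), $\theta(y_{1,0})\ne0$.

On the other hand, $\theta(y_{0,1})\in W_\nu\cap W_\lambda A^J$. The vertex $i$, where $\lambda=\omega_i$, is isolated in $J$. So the $i$-th coordinate vanishes on $\Sigma_J$, and by (M1) every $W_\kappa\subset W_\lambda A^J$ has $\kappa_i\ge1$. Since $\nu_i=0$, we get $\theta(y_{0,1})=0$. Hence $\theta(y)\neq0$.

This proves Proposition 3, and with it Theorems 2 and 1. ∎
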